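\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A folding functor]{A folding functor from $\U_q(\hat{sl}_\infty)$ to quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct an exact faithful functor from the integrable
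category $\OO$ of $\U_q(\hat{sl}_\infty)$ to that of the quantum toroidal algebra
$\U_q(sl_{n+1}^{tor})$. It keeps the underlying vector space and acts on
$q$-characters by the folding map. In particular, Hernandez's positivity
conjecture holds in full. We also give a sharp bound under which the functor
preserves simplicity, and we show that positivity can fail for a finite covering
of Dynkin diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_\infty$ be the Dynkin diagram with vertex set $\ZZ$.
$$\cdots\ \frac{\qquad}{}\ \underset{-1}{\circ}\ \frac{\qquad}{}\ \underset{0}{\circ}\
\frac{\qquad}{}\ \underset{1}{\circ}\ \frac{\qquad}{}\ \cdots$$
Its quotient by the translation $a\mapsto a+n+1$ is the cycle $X_n^{(1)}$. The
quantum affinizations of the two diagrams are $\U_q(\hat{sl}_\infty)$ and the quantum
toroidal algebra $\U_q(sl_{n+1}^{tor})$. Hernandez \cite{H1} attached to this covering
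a map $\phi_n$ on $q$-characters, which reduces the vertices modulo $n+1$. He proved
that it matches the Kirillov--Reshetikhin modules of the two algebras
\cite[Theorem 4.2]{H1}. He conjectured that for every simple integrable $V$ in the
category $\OO$, the sum $\phi_n(\chi_q(V))$ is the $q$-character of a representation,
and not merely of a virtual one \cite[Conjecture 5.3]{H1}.

The classical analogue is true because $\hat{sl}_{n+1}$ acts on $V$ itself
(\cite{JMMO}, \cite[Proposition 5.1]{H1}). Hernandez points out that no toroidal
version of this action is apparent. The best result on the conjecture known to us is
due to Silberberg \cite{S}. For $n$ odd, it treats a family of cluster variables of
the subcategory $\mathcal C_1$, together with some further examples. A version for
certain modules outside $\OO$ is due to Mansuy \cite{Ma}. The folding conjecture for
twisted quantum affine algebras, proved in \cite{NW}, is a different statement.

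We have three goals. The first is to construct the missing action. For every
$n\geq1$ and every integrable $V$ in $\OO$, simple or not, we define an action of
$\U_q(sl_{n+1}^{tor})$ on $V$, functorially in $V$, such that the resulting module
$\Phi_n(V)$ satisfies
$$\chi_q(\Phi_n(V))=\phi_n(\chi_q(V))$$
(Theorem \ref{main}). This proves the conjecture (Corollary \ref{pos}). The second
is a criterion for $\Phi_n(V)$ to be simple (Theorem \ref{simple}), which yields an
optimal numerical bound (Corollary \ref{range}). The third is to show that
positivity is not a general property of coverings: it fails for
$X_3^{(1)}\to X_1^{(1)}$ (Proposition \ref{finite}). We do not compute the composition
multiplicities of $\Phi_n(V)$ in general.

Here is the plan of the construction. The functor of Gautam and Toledano Laredo
\cite{GT} turns $V$ into a module over the Yangian of $sl_\infty$. We shift the
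spectral parameter at the vertex $a$ by $a\eps$. For generic $\eps$, formulae
modelled on the deformed Drinfeld coproduct \cite{H2,GT2} then give an action of the
cyclic Yangian, which has poles at $\eps=0$. The main step is to conjugate this
action into one that is polynomial in $\eps$. This rests on an explicit commuting
family of operators (Lemma \ref{commute}). Finally we put $\eps=0$ and return to the
quantum loop setting.

The conjugation imitates the twist between the two coproducts of a Yangian found by
Gautam, Toledano Laredo and Wendlandt \cite{GTW}, and we use their theorem for
$sl_2$. The form of the commuting operators was suggested by the coproduct of
\cite{GNW} and by the formula of Maulik and Okounkov for multiplication by a divisor
in the stable basis \cite{MO}. Toroidal and affine Yangian actions on Fock spaces and
related modules had been obtained by Hecke algebra methods in \cite{VV,TU,K}. The
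residue method of the last section follows Negu\c{t} \cite{N}.

\section{The algebras and their representations}

We fix $q\in\CC^*$, not a root of unity, and $n\geq 1$. Put $N=n+1$ and
$I_n=\ZZ/N\ZZ$. The class of $a\in\ZZ$ is $[a]$, and $a\in i$ means $[a]=i$. Below,
$I$ is $\ZZ$ or $I_n$, and $C$ is the Cartan matrix of $X_\infty$ or $X_n^{(1)}$. Thus
$C_{01}=-2$ when $n=1$. By convention $0\in\NN$.

\begin{defi}\label{def}
The quantum loop algebra of $I$ has generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,m}$
($i\in I$, $r\in\ZZ$, $m\neq0$). The $k_i$ and $h_{i,m}$ commute with one another. Put
$x_i^\pm(z)=\sum_r x^\pm_{i,r}z^{-r}$ and
$\sum_{m\geq0}\phi^\pm_{i,\pm m}z^{\mp m}
=k_i^{\pm1}\exp\big(\pm(q-q^{-1})\sum_{m>0}h_{i,\pm m}z^{\mp m}\big)$.
The other relations are, for $i\neq j$ and any $l\in I$,
\begin{gather*}
k_ix^\pm_{l,r}k_i^{-1}=q^{\pm C_{il}}x^\pm_{l,r},\qquad
[x^+_{i,r},x^-_{l,s}]=\delta_{il}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q-q^{-1}},\\
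[h_{i,m},x^\pm_{i,r}]=\pm\frac{[2m]_q}{m}x^\pm_{i,r+m},\qquad
[h_{i,m},x^\pm_{j,r}]=\pm\frac{C_{ij}[m]_q}{m}x^\pm_{j,r+m},\\
(z-q^{\pm2}w)x_i^\pm(z)x_i^\pm(w)=(q^{\pm2}z-w)x_i^\pm(w)x_i^\pm(z),\\
(z-q^{\mp1}w)^{-C_{ij}}x_i^\pm(z)x_j^\pm(w)=(q^{\mp1}z-w)^{-C_{ij}}x_j^\pm(w)x_i^\pm(z),
\end{gather*}
and the Serre relations, in which $k=1-C_{ij}$:
$$\mathop{\mathrm{Sym}}_{r_1,\dots,r_k}\sum_{d=0}^k(-1)^d\begin{bmatrix}k\\d\end{bmatrix}_q
x^\pm_{i,r_1}\cdots x^\pm_{i,r_d}\,x^\pm_{j,s}\,x^\pm_{i,r_{d+1}}\cdots x^\pm_{i,r_k}=0.$$
\end{defi}

These are the quotients of $\U_q(\hat{sl}_\infty)$ and $\U_q(sl_{n+1}^{tor})$ by
$c^{1/2}=1$. As in \cite{H1}, all representations factor through them. For $n=1$ the
relations among the $x^+$ (resp.\ the $x^-$) are not written out in \cite{H1}. We
have imposed the usual ones, namely those of \cite{FJMM} with second parameter $1$.

The weight lattices are $P=\bigoplus_{a\in\ZZ}\ZZ\Lambda_a$ and
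$P_n=\bigoplus_{i\in I_n}\ZZ\Lambda_i\oplus\ZZ\delta$. The simple roots are
$\alpha_i=\sum_jC_{ji}\Lambda_j$, with $\delta$ added to $\alpha_0\in P_n$. They span a
lattice $Q$ and a cone $Q^+$. Let $\OO_\infty$ (resp.\ $\OO_n$) be the category of
modules graded by $P$ (resp.\ $P_n$), with $k_i=q^{\mu(\alpha_i^\vee)}$ on $V_\mu$, such
that the weight spaces are finite-dimensional, the weights lie in a finite union of
sets $\lambda-Q^+$, and each string $\mu+\ZZ\alpha_i$ contains finitely many weights.

We recall some standard facts \cite{FR,H2,H1}. On each weight space, the two series
$\sum_m\phi^\pm_{i,\pm m}z^{\mp m}$ are the expansions at $\infty$ and $0$ of one
rational function $\Psi_i(z)$. The joint generalized eigenspaces of the $\Psi_i$ are
labelled by Laurent monomials in variables $Y_{i,\zeta}$ ($\zeta\in\CC^*$). Here
$Y_{i,\zeta}$ contributes the factor $q(z-\zeta q^{-1})/(z-\zeta q)$ to the eigenvalue
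of $\Psi_i(z)$. The $q$-character $\chi_q(V)$ is the sum of these monomials with
multiplicities. Each monomial is recorded together with its weight, which we omit
from the notation. Up to a shift of the grading by $\ZZ\delta$, the simple objects are
the highest weight modules $L(m)$ with $m$ dominant, that is, without negative
exponents. We put $A_{i,\zeta}=Y_{i,\zeta q^{-1}}Y_{i,\zeta q}\prod_{j\neq i}Y_{j,\zeta}^{C_{ji}}$.
The $A_{i,\zeta}$ are multiplicatively independent, as one sees from the highest power
of $q$ occurring in a relation.

For $i\in I_n$ choose linear forms $w_i,w_i':P\to\ZZ$ with
$$w_i(\alpha_a)=\delta_{[a],i},\qquad w_i'(\alpha_a)=a\,\delta_{[a],i}.$$
They exist because these conditions are second order recurrences for the values on
the $\Lambda_a$. The folding map is defined by $\phi_n(Y_{a,\zeta})=Y_{[a],\zeta}$ and
$\phi_n(\Lambda_a)=\Lambda_{[a]}+w_0(\Lambda_a)\delta$, so that
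$\phi_n(\alpha_a)=\alpha_{[a]}$. For $V\in\OO_\infty$ and $\nu\in P_n$, put
$V_{[\nu]}=\bigoplus_{\phi_n(\mu)=\nu}V_\mu$.

\begin{lem}\label{fin}
Let $V\in\OO_\infty$.
\begin{enumerate}
\item Each $V_{[\nu]}$ is finite-dimensional. For a given $\mu$, only finitely many of
the $\mu\pm\alpha_a$ are weights.
\item If $J\subset\ZZ$ is finite, or is a class modulo $N$, then each coset of
$\bigoplus_{a\in J}\ZZ\alpha_a$ contains finitely many weights.
\end{enumerate}
\end{lem}

\begin{proof}
After splitting $V$ along the cosets of $Q$, we may assume that all weights lie in one
set $\lambda-Q^+$. If $\lambda-\beta$ is a weight, every connected component of the
support of $\beta$ meets the finite support of $\lambda$. Otherwise the longest element
of the Weyl group of that component would move $\lambda-\beta$ out of $\lambda-Q^+$. So
there are finitely many such $\beta$ of each height, which gives (1).

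For finite $J$, the weights in a coset are bounded above and stable under a finite
Weyl group, which gives (2). If $J$ is a class, the components of the support of
$\beta$ have bounded length on a given coset. So the supports lie in a fixed finite
set, and we are in the previous case.
\end{proof}

\begin{thm}\label{main}
For every $n\geq1$ there is a functor $\Phi_n:\OO_\infty\to\OO_n$ such that
$\Phi_n(V)=\bigoplus_\nu V_{[\nu]}$ as a graded vector space, $\Phi_n(f)=f$ for every
morphism $f$, and
$$\chi_q(\Phi_n(V))=\phi_n(\chi_q(V)).$$
In particular, $\Phi_n$ is exact and faithful.
\end{thm}

The proof occupies the next three sections, in which $V\in\OO_\infty$ is fixed.

\section{Folding with a parameter}

\subsection{Currents}

Choose $\hbar$ with $q=e^{\pi\ii\hbar}$. Since $\hbar\notin\mathbb Q$, the group
$\ZZ\hbar/2$ acts freely on $\CC/\ZZ$. So we can choose a set $\Pi\subset\CC$ of
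representatives of $\CC/\ZZ$ with $\Pi+\hbar/2=\Pi$.

A \emph{current} $x(u)$ of weight $\beta$ is, on each $V_\mu$, a finite linear
combination of delta functions at points of $\CC$ and of their complex derivatives,
with coefficients in $\Hom(V_\mu,V_{\mu+\beta})$. Its value on a function $f$,
holomorphic near its support, is written $x[f]$. Currents, and products $x(u)y(v)$ of
currents, can be multiplied by functions that are holomorphic near their support.

Given functions $\rho^\pm_{ij}$, put $g_{ij}=\rho^-_{ij}/\rho^+_{ij}$. We consider
commuting meromorphic functions $\xi_i(u)$ with values in operators of weight zero,
and currents $x_i^\pm(u)$, subject to
\begin{align}
\xi_i(u)x_j^\pm(v)&=g_{ij}(u-v)^{\pm1}x_j^\pm(v)\xi_i(u)\qquad\text{for generic }u,\label{r1}\\
\rho^\pm_{ij}(u-v)x_i^\pm(u)x_j^\pm(v)&=\rho^\mp_{ij}(u-v)x_j^\pm(v)x_i^\pm(u),\label{r2}\\
[x_i^+[f],x_j^-[f']]&=\delta_{ij}\,\hbar^{-1}\textstyle\sum_p\Res_{u=p}\,ff'\xi_i\,du.\label{r3}
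\end{align}
The \emph{Yangian functions} of $I$ are
\begin{equation}\label{rho}
\rho^\pm_{ii}(u)=u\mp\hbar,\qquad \rho^\pm_{ij}(u)=(u\pm\hbar/2)^{-C_{ij}}\quad(i\neq j).
\end{equation}
With this choice, and with $x^\pm_{i,r}=x_i^\pm[u^r]$ and
$\xi_i(u)=1+\hbar\sum_{r\geq0}\xi_{i,r}u^{-r-1}$, the equations
\eqref{r1}--\eqref{r3} are the Yangian relations apart from the Serre relations. Until
the end of Section \ref{poles}, $x^\pm_{i,r}$ denotes these Yangian generators.

The following lemma isolates a computation that underlies both \cite{GT} and
\cite{GT2}.

\begin{lem}\label{gauge}
Assume \eqref{r1}--\eqref{r3}. Let $\Sigma_i\subset\CC$ contain the supports of
$x_i^\pm$ and the poles of $\xi_i$. Let $\Gamma_i^\pm(u)$ be meromorphic functions of
weight zero, holomorphic at the points of $\Sigma_i$, which commute with each other
and with the $\xi_j$. Suppose that for $\sigma=\pm$,
$$\Gamma_i^\sigma(u)x_j^\pm(v)=c^\sigma_{ij}(u-v)^{\pm1}x_j^\pm(v)\Gamma_i^\sigma(u),
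\qquad c^+_{ij}(u)\,c^-_{ji}(-u)=1,$$
where the scalar function $c^\sigma_{ij}$ has no zero or pole on $\Sigma_i-\Sigma_j$.
Then
$$\tilde\xi_i=\Gamma_i^+\xi_i\Gamma_i^-,\qquad \tilde x_i^\pm(u)=\Gamma_i^\pm(u)x_i^\pm(u)$$
satisfy \eqref{r1} and \eqref{r2} with $\rho^-_{ij}$ replaced by
$\rho^-_{ij}c^+_{ij}c^-_{ij}$, and
$$[\tilde x_i^+[f],\tilde x_j^-[f']]=\delta_{ij}\,\hbar^{-1}c^+_{ii}(0)
\textstyle\sum_{p\in\Sigma_i}\Res_{u=p}\,ff'\tilde\xi_i\,du.$$
\end{lem}

\begin{proof}
Relation \eqref{r1} is clear. Write $c^\pm=c^\pm_{ij}(u-v)$, with the variable $u$
attached to $i$ and $v$ to $j$. Moving the factors $\Gamma$ to the left gives
\begin{gather*}
\tilde x_i^\pm\tilde x_j^\pm=(c^\mp)^{\pm1}\,\Gamma_i^\pm\Gamma_j^\pm\,x_i^\pm x_j^\pm,\qquad
\tilde x_j^\pm\tilde x_i^\pm=(c^\pm)^{\mp1}\,\Gamma_i^\pm\Gamma_j^\pm\,x_j^\pm x_i^\pm,\\
[\tilde x_i^+,\tilde x_j^-]=c^+\,\Gamma_i^+\Gamma_j^-\,[x_i^+,x_j^-].
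\end{gather*}
Now apply \eqref{r2} and \eqref{r3}.
\end{proof}

\subsection{The Yangian of $sl_\infty$}

We use the following result of \cite[\S\S6--7]{GT}. Put
$y(u)=(u+\hbar/2)/(u-\hbar/2)$.

\begin{thm}[Gautam--Toledano Laredo]\label{gt}
Every finite-dimensional type $1$ module over the quantum loop algebra of $sl_M$
carries an action of the Yangian $Y_\hbar(sl_M)$ with the same weight spaces. This
action is natural in the module, and its operators at a vertex are constructed from the
quantum loop operators at that vertex alone. The space labelled by
$\prod_{a,\,p\in\Pi}Y_{a,e^{2\pi\ii p}}^{n_{a,p}}$ is the joint generalized eigenspace on
which each $\xi_a(u)$ has the eigenvalue $\prod_py(u-p)^{n_{a,p}}$.
\end{thm}

By Lemma \ref{fin}(2), this applies to the restriction of $V$ to any finite interval
of $X_\infty$, and the actions obtained are compatible. Thus $V$ is a module over the
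Yangian of $sl_\infty$. Put $t_a=\xi_{a,1}-\frac\hbar2\xi_{a,0}^2$, so that
$[t_a,x^\pm_{b,r}]=\pm C_{ab}x^\pm_{b,r+1}$. We have currents
$x_a^\pm[f]=f(\pm\frac12\ad t_a)\,x^\pm_{a,0}$ and rational functions $\xi_a$, which
satisfy \eqref{r1}--\eqref{rho} with $I=\ZZ$. By Lemma \ref{fin}(1), on a given weight
space we have $x_a^\pm=0$, $\xi_a=1$ and $t_a=0$ for almost all $a$. So the sums and
products over $a$ below make sense.

\subsection{Generic folding}

Let $\Sigma\subset\CC$ be a countable $\mathbb Q$-subspace containing $\hbar$, the
supports of all $x_a^\pm$, the poles of all $\xi_a$ and the eigenvalues of all $t_a$.
We call $\eps\in\CC$ \emph{generic} if $\eps\notin\Sigma$. For such $\eps$ and
$i\in I_n$, put
\begin{gather*}
\Xi_i(u)=\prod_{a\in i}\xi_a(u-a\eps),\qquad
X_i^\pm(u)=\sum_{a\in i}\Gamma_a^\pm(u)\,x_a^\pm(u-a\eps),\\
\Gamma_a^\pm(u)=\prod_{b\in a\mp N\ZZ_{>0}}\xi_b(u-b\eps).
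\end{gather*}

\begin{prop}\label{generic}
For generic $\eps$, the $\Xi_i$ and $X_i^\pm$ satisfy \eqref{r1}--\eqref{r3} for the
functions
$$\rho^{\pm,\eps}_{ij}(u)=\prod_{a\in i}\rho^\pm_{ab}(u-(a-b)\eps)\qquad(\text{any }b\in j).$$
\end{prop}

At $\eps=0$ these functions are the Yangian functions \eqref{rho} of $I_n$, also when
$n=1$.

\begin{proof}
Apply Lemma \ref{gauge} to the shifted family $\xi_a(u-a\eps)$, $x_a^\pm(u-a\eps)$,
with the pairwise disjoint sets $\Sigma_a=\Sigma+a\eps$. Here
$$c^\pm_{ab}(u)=\prod_{a'\in a\mp N\ZZ_{>0}}g_{a'b}(u-(a'-b)\eps).$$
This function has no zero or pole on $\Sigma_a-\Sigma_b$, since $\eps$ is generic. The
identity $c^+_{ab}(u)c^-_{ba}(-u)=1$ follows from $g_{ab}(u)g_{ba}(-u)=1$ and
$g_{a+N,b+N}=g_{ab}$. Also $c^+_{aa}=1$, because $N\geq2$.

We obtain $\tilde\xi_a=\Xi_{[a]}$, which gives \eqref{r1}. Multiply the relation
\eqref{r2} between $\tilde x_a^\pm$ and $\tilde x_b^\pm$ by the product of the
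$\rho^+_{a'b}(u-v-(a'-b)\eps)$ over $a'\in[a]$, $a'\neq a$. Its coefficients become
$\rho^{\pm,\eps}_{[a][b]}$, so we can sum over $a\in i$ and $b\in j$. Finally, the poles
of $\Xi_i$ lie in the disjoint union of the $\Sigma_a$, $a\in i$, which gives
\eqref{r3}.
\end{proof}

\section{Removing the poles}\label{poles}

\subsection{A commuting family}

The elements $x^+_{a,0}=E_{a,a+1}$ and $x^-_{a,0}=E_{a+1,a}$ generate an action of
$sl_\infty$ on $V$. For a positive root $\alpha=\alpha_a+\dots+\alpha_{b-1}$, put
$x_\alpha^+=E_{ab}$ and $x_\alpha^-=E_{ba}$. Let $\tau$ be the translation by $N$, acting
on vertices, roots and matrix units. For $i\in I_n$ and \emph{any} $\eps\in\CC$, define
\begin{gather*}
e_i^\pm=\sum_{a\in i}x^\pm_{a,0},\qquad T_i=D_i-\hbar R_i,\\
D_i=\sum_{a\in\ZZ}w_i(\Lambda_a)\,t_a+\eps\,w_i',\qquad
R_i=\sum_{\alpha>0}\sum_{k>0}w_i(\alpha)\,x_\alpha^-x^+_{\tau^k\alpha}.
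\end{gather*}
Here $w_i'$ acts on $V_\mu$ by the scalar $w_i'(\mu)$.

Say that an operator has \emph{degree} $\gamma\in Q^+$ if it has weight
$\tau\gamma-\gamma$. Such an operator preserves each $V_{[\nu]}$, and only finitely many
degrees occur on a given $V_{[\nu]}$. The term $x_\alpha^-x^+_{\tau^k\alpha}$ has degree
$\alpha+\tau\alpha+\dots+\tau^{k-1}\alpha$, and there are finitely many terms of each
degree. Hence $R_i$ is well defined.

The $D_i$ commute with one another and with the $\xi_a$, and
$[D_i,x^\pm_{a,r}]=\pm\delta_{[a],i}(x^\pm_{a,r+1}+a\eps x^\pm_{a,r})$. For generic $\eps$
it follows that
\begin{equation}\label{shift}
X_i^\pm[f]=f(\pm\ad D_i)\,X_i^\pm[1].
\end{equation}
Moreover, $w_i'(\tau\gamma-\gamma)=Nw_i(\gamma)$. So
\begin{equation}\label{spec}
\text{in degree $\gamma$, the eigenvalues of $\ad D_i$ lie in }\Sigma+N\eps\,w_i(\gamma).
\end{equation}

\begin{lem}\label{commute}
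For $i\neq j$ and all $\eps$, we have $[T_j,e_i^\pm]=0$ and $[T_i,T_j]=0$.
\end{lem}

\begin{proof}
Let $a\in i$. Then $x^\pm_{a,0}$ commutes with $D_j$. For $d>0$, the root vectors on
which $w_j$ takes the values $d$ and $-d$ span two modules over the $sl_2$ of the vertex
$a$, which are dual under the trace form. So the tensor
$\sum_{\alpha>0}w_j(\alpha)x_\alpha^-\otimes x_\alpha^+$ is killed by $\ad x^\pm_{a,0}$,
and hence by $\ad e_i^\pm$. As $\ad e_i^\pm$ commutes with $\tau$, we get
$[R_j,e_i^\pm]=0$. These rearrangements are allowed, because only finitely many products
$x^-_{\alpha'}x^+_{\alpha''}$ with a given image of $\alpha''-\alpha'$ in $P_n$ act on a
given vector. This proves the first identity.

For the second, fix $\gamma\neq0$. We show that $[T_i,T_j]$ has no component of degree
$\gamma$.

\emph{Step 1: reduction to $U(sl_J)$.} Choose a finite interval $J$ of matrix indices
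such that every $x_\alpha^-x^+_{\tau^k\alpha}$ of degree $\leq\gamma$ lies in $U(sl_J)$.
Let $h_i$ be the Cartan element of $sl_J$ that agrees with $w_i$ on the roots of
$sl_J$. Let $t(h_i)$ be the corresponding combination of the $t_a$, and put
$$v_i=\tfrac14\sum_{\alpha>0,\ \alpha\text{ a root of }sl_J}
w_i(\alpha)(x_\alpha^+x_\alpha^-+x_\alpha^-x_\alpha^+).$$
By the isomorphism between Drinfeld's two presentations \cite{D,GRW}, there is a linear
map $\mathsf J:sl_J\to Y_\hbar(sl_J)$ with $[\mathsf J(x),x']=\mathsf J([x,x'])$ and
$\mathsf J(h_i)=t(h_i)+\hbar v_i$. So for $b=x_\alpha^-x^+_{\tau^k\alpha}\in U(sl_J)$,
$$[D_i,b]=w_i(\alpha)\Big(x_\alpha^-\mathsf J(x^+_{\tau^k\alpha})
-\mathsf J(x_\alpha^-)x^+_{\tau^k\alpha}+kN\eps\,b\Big)-\hbar[v_i,b].$$
The expression in parentheses does not depend on $i$. Its contributions therefore cancel
in $[D_i,R_j]-[D_j,R_i]$. Hence the component of degree $\gamma$ of $[T_i,T_j]$ is that
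of $\hbar^2[K_i,K_j]$, where $K_i$ is the sum of $v_i$ and of the terms of $R_i$ lying
in $U(sl_J)$.

\emph{Step 2: reduction to a Poisson bracket.} Write $w_i^{ab}$ for the value of $w_i$
on the weight of $E_{ab}$. The two factors of a term of $R_i$ commute. So $K_i$ is the
symmetrization of the part supported in $J$ of the commutative expression
$$\bar K_i=\tfrac14\sum_{a\neq b}\sum_{k\in\ZZ}\big(\sgn k+\sgn(b-a)\big)\,
w_i^{ab}\,E_{ba}\,\tau^k(E_{ab}),\qquad \sgn0=0.$$
The commutator of two symmetrized quadratic elements is their symmetrized Poisson
bracket plus an element of $sl_J$. Indeed, it changes sign under the antiautomorphism
$x\mapsto-x$, so it has no part of even order. An element of $sl_J$ has no component of
degree $\gamma$, because $\tau\gamma-\gamma$ is neither zero nor a root. So it suffices
to treat the Poisson bracket.

\emph{Step 3: the Poisson bracket.} We have
$$\frac{\partial\bar K_i}{\partial E_{ab}}
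=\tfrac12\sum_k\big(\sgn k-\sgn(b-a)\big)\,w_i^{ba}\,\tau^k(E_{ba}).$$
Therefore $4\{\bar K_i,\bar K_j\}$ equals
\begin{equation}\label{poisson}
\sum_{a,b,c,k,l}\omega(a,b,c)\big(\sgn l-\sgn(c-b)\big)\big(\sgn k-\sgn(b-a)\big)\,
E_{ac}\,\tau^l(E_{cb})\,\tau^k(E_{ba}),
\end{equation}
where $\omega(a,b,c)=w_i^{ba}w_j^{cb}-w_j^{ba}w_i^{cb}$. Since $w_i^{ab}+w_i^{bc}=w_i^{ac}$,
the function $\omega$ is alternating. It is also invariant under simultaneous
translation by $N$.

In degree $\gamma$, the bracket of the truncations to $J$ consists of exactly those
terms of \eqref{poisson} whose three factors lie in $sl_J$. Indeed, the only further
condition is $b\in J$. It is automatic if $kl=0$. If $kl\neq0$, a nonzero term comes
from two products $x_\alpha^-x^+_{\tau^{k'}\alpha}$ whose degrees add up to $\gamma$, and
then $b\in J$ by the choice of $J$.

Write the monomials of \eqref{poisson} as
$\tau^{m_1}(E_{a_1a_2})\,\tau^{m_2}(E_{a_2a_3})\,\tau^{m_3}(E_{a_3a_1})$, with the
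$a_r$ distinct. The data $(a_r,m_r)$ are taken modulo the simultaneous change
$(a_r,m_r)\mapsto(a_r+N,m_r-1)$. A cyclic permutation of the indices $1,2,3$ changes
neither the monomial nor $\omega$. Put $\sigma_r=\sgn(a_r-a_{r+1})$ and
$s_{rr'}=\sgn(m_r-m_{r'})$. The sum of the three coefficients, divided by $\omega$, is
$$\sum_{\rm cyclic}(s_{21}-\sigma_2)(s_{31}-\sigma_3)
=\sum_{\rm cyclic}s_{21}s_{31}+\sum_{\rm cyclic}\sigma_2\sigma_3,$$
because the mixed terms cancel in pairs. The last sum is $-1$, since the three signs
$\sigma_r$ are not all equal. The sum before it is $1$ unless $m_1=m_2=m_3$, and in that
case the monomial has weight zero. So nothing remains in degree $\gamma$.
\end{proof}

\subsection{The conjugation}

\begin{prop}\label{conj}
For generic $\eps$ there is an invertible operator $F$, preserving each $V_{[\nu]}$,
such that for all $i\in I_n$,
$$F^{-1}T_iF=D_i,\qquad F^{-1}e_i^\pm F=X_i^\pm[1].$$
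\end{prop}

\begin{proof}
Put $D=\sum_iD_i$ and $R=\sum_iR_i$. As in \eqref{spec}, $\ad D$ is invertible in every
nonzero degree. So the equation $[D,F]=\hbar RF$ has a unique solution
$F=\sum_{\gamma\in Q^+}F_\gamma$ with $F_\gamma$ of degree $\gamma$ and $F_0=1$. It is
unipotent on each $V_{[\nu]}$, and $F^{-1}(\sum_iT_i)F=D$. By Lemma \ref{commute},
$F^{-1}T_iF$ commutes with $D$. So it reduces to its component of degree zero, which is
$D_i$.

Fix $i$. The components of $F^{-1}e_i^\pm F$ have weights
$\pm\alpha_a+\tau\gamma-\gamma$, with $a\in i$ and $\gamma\in Q^+$. For $j\neq i$ the
eigenvalues of $\ad D_j$ in this weight lie in $\Sigma+N\eps w_j(\gamma)$. By Lemma
\ref{commute}, $F^{-1}e_i^\pm F$ commutes with these $D_j$. So only the $\gamma$
supported on the class $i$ contribute. Thus $F^{-1}e_i^\pm F=G^{-1}e_i^\pm G$, where $G$
is the sum of the $F_\gamma$ over these $\gamma$.

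A positive root supported on $i$ is simple. Hence $[D_i,F]=\hbar R_iF$ gives
\begin{equation}\label{G}
[D_i,G]=\hbar R^\circ G,\qquad R^\circ=\sum_{a,b\in i,\ a<b}x^-_{a,0}x^+_{b,0}.
\end{equation}
By \eqref{spec}, this equation and $G_0=1$ determine $G$.

It remains to prove $G^{-1}e_i^\pm G=X_i^\pm[1]$. Let $W$ be the sum of the weight
spaces in a coset of $\bigoplus_{a\in i}\ZZ\alpha_a$. By Lemma \ref{fin} it is a
finite-dimensional module over finitely many commuting copies of $Y_\hbar(sl_2)$,
indexed by elements $a\in i$. Let $B_a$ be the image of the $a$-th copy in
$\mathrm{End}(W)$, and put $B=\bigotimes_aB_a$. Replace the numbers $a\eps$ by
independent parameters $s_a$, and put
$$D^\circ=\tfrac12\textstyle\sum_a(t_a+s_a\xi_{a,0}).$$
The equation $[D^\circ,G(s)]=\hbar R^\circ G(s)$, with $G(s)_0=1$, defines a $B$-valued
rational function $G(s)$. Both $G(s)$ and $X_i^\pm[1]$ are regular at $s_a=a\eps$. At
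this point $D_i-D^\circ$ commutes with the action of $B$, so $G(s)$ specializes to $G$.
It is therefore enough to prove the identity in $B$ for a Zariski dense set of $s$. We
check it on the regular representation of $B$, which is a tensor product of
$Y_\hbar(sl_2)$-modules.

We recall the result of \cite[\S\S3--4]{GTW} for $sl_2$. On the standard tensor product
of two finite-dimensional modules, $x_0^\pm$ is primitive and $t$ acts by
$t\otimes1+1\otimes t-2\hbar\,x_0^-\otimes x_0^+$. On the Drinfeld tensor product,
$\xi$, $x^+$ and $x^-$ act by
$$\xi(u)\otimes\xi(u),\qquad x^+(u)\otimes1+\xi(u)\otimes x^+(u),\qquad
x^-(u)\otimes\xi(u)+1\otimes x^-(u).$$
After shifting the spectral parameter of the first factor by any number outside a
finite set, there is an isomorphism from the standard product to the Drinfeld product.
It equals $1$ plus terms that strictly lower the weight of the first factor.

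Iterating, we obtain for a Zariski dense set of $s$ an isomorphism $U$ from the standard
to the Drinfeld product of the modules $B_a$, shifted by $s_a$ and taken in increasing
order of $a$. It is unitriangular for the lexicographic order on weights. The elements
$x_0^\pm$ and $t/2$ act on the first product by $e_i^\pm$ and $D^\circ-\hbar R^\circ$, and
on the second by $X_i^\pm[1]$ and $D^\circ$. So $UG(s)$ commutes with $D^\circ$. For $s$
outside finitely many hyperplanes, $D^\circ$ has disjoint spectra on distinct weight
spaces. As $UG(s)$ is unitriangular, it equals $1$. This proves the identity.
\end{proof}

\subsection{Specialization}

For any $\eps$, define currents and rational functions on $\bigoplus_\nu V_{[\nu]}$ by
\begin{equation}\label{hat}
\hat x_i^\pm[f]=f(\pm\ad T_i)\,e_i^\pm,\qquad
\hat\xi_i(u)=1+\hbar\sum_{r\geq0}\big[(\ad T_i)^re_i^+,\,e_i^-\big]\,u^{-r-1}.
\end{equation}

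\begin{cor}\label{zero}
At $\eps=0$, the $\hat\xi_i$ commute, and the operators \eqref{hat} satisfy
\eqref{r1}--\eqref{rho} with $I=I_n$. On each $V_{[\nu]}$, the families
$(\hat\xi_i(u))_i$ and $(\prod_{a\in i}\xi_a(u))_i$ have the same joint eigenvalues,
with the same multiplicities. The supports of the $\hat x_i^\pm$ and the poles of the
$\hat\xi_i$ lie in $\Pi$.
\end{cor}

\begin{proof}
For generic $\eps$, Proposition \ref{conj}, \eqref{shift} and \eqref{r3} show that $F$
conjugates $(\hat\xi_i,\hat x_i^\pm)$ to $(\Xi_i,X_i^\pm)$. So the relations of
Proposition \ref{generic} hold. Express them in terms of the $\hat x_i^\pm[u^r]$ and the
coefficients $\hat\xi_{i,r}$. They become identities that are polynomial in $\eps$,
because $T_i$ is. So they hold at $\eps=0$.

Likewise, on $V_{[\nu]}$ any finite linear combination of the $\hat\xi_{i,r}$ has the
same characteristic polynomial as the corresponding combination of the coefficients of
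the $\prod_{a\in i}\xi_a(u-a\eps)$. This holds for generic $\eps$, hence for $\eps=0$.
The assertion on joint eigenvalues follows.

In particular, the eigenvalues of $\hat\xi_i$ have their zeros and poles in $\Pi$. If
$p$ is in the support of $\hat x_i^\pm$, then by \eqref{r1} the function $g_{ii}(u-p)$ is
a quotient of two such eigenvalues. So $p\in\Pi$. By \eqref{hat}, the poles of
$\hat\xi_i$ lie in the support of $\hat x_i^+$.
\end{proof}

Example: take $n=1$ and $V=L(Y_{0,1})$, with highest vector $v$. The vectors
$v_\pm=x^-_{\pm1,0}x^-_{0,0}v$ form a basis of one $V_{[\nu]}$. Up to adding a scalar to
$T_1$, we have $T_1v_+=-\eps v_+-\hbar v_-$ and $T_1v_-=\eps v_-$. So $F$ has a pole at
$\eps=0$, where $T_1$ becomes a Jordan block.

\section{Application to quantum toroidal algebras}

We now put $\eps=0$ and apply the construction of \cite[\S5]{GT} to the operators
\eqref{hat}. We give the details because the algebra for $n=1$ is not among those
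treated there.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{gauge} with $\Sigma_i=\Pi$ and
$$\Gamma_i^\pm(u)=\prod_{k\geq1}\hat\xi_i(u\pm k)\,e^{\mp\hbar\hat\xi_{i,0}/k},\qquad
c^\pm_{ij}(u)=\prod_{k\geq1}g_{ij}(u\pm k)\,e^{\mp\hbar C_{ij}/k}.$$
These products converge, since their factors are $1+O(k^{-2})$. The regularity
hypotheses follow from Corollary \ref{zero}, from $\Pi+\hbar/2=\Pi$, and from
$(\Pi-\Pi)\cap\ZZ=\{0\}$. We obtain currents $\tilde x_i^\pm$ and $1$-periodic functions
$$\tilde\xi_i(u)=\lim_{M\to\infty}\prod_{|k|\leq M}\hat\xi_i(u+k).$$
As $|\mathrm{Im}\,u|\to\infty$, we have
$\log\tilde\xi_i(u)=\pi\hbar\,\hat\xi_{i,0}\cot\pi u+o(1)$. So $\tilde\xi_i$ is a rational
function $\Psi_i$ of $z=e^{2\pi\ii u}$, with
$\Psi_i(\infty)=q^{\hat\xi_{i,0}}=\Psi_i(0)^{-1}$. Here
$\hat\xi_{i,0}=\sum_{a\in i}\xi_{a,0}$ acts on $V_{[\nu]}$ by $\nu(\alpha_i^\vee)$.

Define $k_i$ and $h_{i,m}$ by the two expansions of $\Psi_i$. Let the toroidal
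generators act by
$$x^+_{i,r}=\frac{2\pi\ii\hbar}{(q-q^{-1})\,c^+_{ii}(0)}\,\tilde x_i^+[e^{2\pi\ii ru}],
\qquad x^-_{i,r}=\tilde x_i^-[e^{2\pi\ii ru}].$$
Let $\tilde\rho^\pm_{ij}$ be obtained from \eqref{rho} by replacing each linear factor
$\ell$ by $\sin\pi\ell$. Euler's product for the sine gives
$g_{ij}c^+_{ij}c^-_{ij}=\tilde\rho^-_{ij}/\tilde\rho^+_{ij}$. After multiplication by the
entire function $\tilde\rho^+_{ij}/\rho^+_{ij}$, relation \eqref{r2} therefore holds with
the functions $\tilde\rho^\pm_{ij}$. In the variables $z=e^{2\pi\ii u}$ and
$w=e^{2\pi\ii v}$, this is the quadratic relation of Definition \ref{def}.

Expanding \eqref{r1} at $z=\infty$ and at $z=0$ gives the relations involving $k_i$ and
$h_{i,m}$. The last formula of Lemma \ref{gauge} gives the commutator
$[x^+_{i,r},x^-_{j,s}]$, because
$$2\pi\ii\sum_{p\in\Pi}\Res_{u=p}z^{r+s}\Psi_i\,du
=\sum_{\zeta\in\CC^*}\Res_{z=\zeta}z^{r+s}\Psi_i\,\frac{dz}z=\phi^+_{i,r+s}-\phi^-_{i,r+s}.$$

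By Lemma \ref{fin}(2), the operators $e_i^\pm$ generate a locally finite action of
$sl_2$. So the set of $P_n$-weights is stable under the simple reflections. It lies in
a finite union of sets $\lambda-Q^+$, so each string contains finitely many weights.

The Serre relations now follow by a standard argument. The operator $x^\pm_{j,s}$ maps
one $\alpha_i$-string to another. The linear maps between these two finite-dimensional
spaces form a module over the $\U_q(sl_2)$ of the vertex $i$. In this module
$x^\pm_{j,s}$ has weight $\pm C_{ij}$ and is killed by $x^\mp_{i,0}$. So it is killed by
$(x^\pm_{i,0})^{1-C_{ij}}$. This is the Serre relation with $r_1=\dots=r_k=0$ and $s$
arbitrary. Encode the indices $r_1,\dots,r_k$ by symmetric Laurent polynomials. Applying
$\ad h_{i,m}$ shows that the polynomials for which the relation holds for all $s$ are
stable under multiplication by the $m$-th power sum. The power sums generate all
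symmetric Laurent polynomials, so all the Serre relations hold.

We have defined an object $\Phi_n(V)$ of $\OO_n$. Euler's product turns a factor
$y(u-p)$ of an eigenvalue of $\hat\xi_i$ into $q(z-\zeta q^{-1})/(z-\zeta q)$, with
$\zeta=e^{2\pi\ii p}$. So Theorem \ref{gt} and Corollary \ref{zero} give
$\chi_q(\Phi_n(V))=\phi_n(\chi_q(V))$. Finally, a morphism in $\OO_\infty$ intertwines
the Yangian actions. Hence it intertwines the operators $T_i$ and $e_i^\pm$, and all
operators built from them.
\end{proof}

\begin{cor}\label{pos}
Conjecture 5.3 of \cite{H1} is true. For every $n\geq1$ and every simple
$V\in\OO_\infty$, the sum $\phi_n(\chi_q(V))$ is the $q$-character of a representation
of $\U_q(sl_{n+1}^{tor})$.
\end{cor}

\begin{rem}
Silberberg \cite{S} conjectured that a certain simple $\U_q(sl_{2n}^{tor})$-module
$L(\overline{m_{1,2n}})$ is imaginary, and showed that this follows from Hernandez's
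conjecture. By Corollary \ref{pos}, that conclusion is now unconditional.
\end{rem}

\section{Simplicity}

In this section we ask when $\Phi_n(L(m))$ is simple. We begin with a formula for the
multiplicities in a simple module, valid for $I=\ZZ$ and for $I=I_n$. It is a form of
the residue description in \cite{N}.

\subsection{A residue formula}

Since $\ad h_{i,1}$ shifts the index $r$, the rule $x_i^\pm[z^r]=x^\pm_{i,r}$ defines
currents on $\CC^*$. The relations of Definition \ref{def} give
\begin{gather*}
\Psi_i(z)x_j^\pm(w)=\mathsf g_{ij}(z,w)^{\pm1}x_j^\pm(w)\Psi_i(z),\\
[x_i^+[f],x_j^-[f']]=\frac{\delta_{ij}}{q-q^{-1}}\sum_{\zeta\in\CC^*}\Res_{z=\zeta}ff'\Psi_i\frac{dz}z,\\
\text{where}\quad\mathsf g_{ii}=\frac{q^2z-w}{z-q^2w},\qquad
\mathsf g_{ij}=\Big(\frac{z-qw}{qz-w}\Big)^{-C_{ij}}\quad(i\neq j).
\end{gather*}
For a point $p=(i,\zeta)$, let $x_p^\pm$ be the part of $x_i^\pm$ supported at $\zeta$. It
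multiplies monomials by $A_p^{\pm1}$. For a finite multiset $S$ of points, put
$A_S=\prod_{p\in S}A_p$.

Let $v$ be the highest vector of $L(m)$, let $v^*$ be the dual functional, and write
$\Psi_i(z)v=\psi_i(z)v$. Let $\mathbf p=(p_1,\dots,p_k)$ and $\mathbf p'$ be orderings of
$S$, with $p_s=(i_s,\zeta_s)$. Let $G$ and $G'$ be holomorphic germs at the corresponding
points of $(\CC^*)^k$. The space labelled by $mA_S^{-1}$ is spanned by the vectors
$(x^-_{p_k}\cdots x^-_{p_1})[G]\,v$. Since $L(m)$ is simple, it is separated by the
functionals $v^*(x^+_{p'_k}\cdots x^+_{p'_1})[G']$. So \emph{the multiplicity of
$mA_S^{-1}$ in $L(m)$ is the rank of the pairing between them}.

Move the operators $x^+$ to the right, one at a time, using the two relations above. Up
to a nonzero constant depending only on $k$, the pairing equals
\begin{equation}\label{res}
\sum_\sigma\oint G'(w_{\sigma(1)},\dots,w_{\sigma(k)})\,G(w)
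\prod_s\psi_{i_s}(w_s)\prod_{\substack{t<s\\ \sigma^{-1}(t)>\sigma^{-1}(s)}}
\mathsf g_{i_si_t}(w_s,w_t)^{-1}\prod_s\frac{dw_s}{w_s}.
\end{equation}
Here $\sigma$ runs over the permutations with $p_{\sigma(l)}=p'_l$ for all $l$. The
variable $w_s$ runs over a circle around $\zeta_s$, and the radii satisfy
$1\gg r_{\sigma(1)}\gg\dots\gg r_{\sigma(k)}$.

\subsection{A criterion}

\begin{thm}\label{simple}
Let $L(m)\in\OO_\infty$. Then $\Phi_n(L(m))$ has finite length. It is simple, and hence
isomorphic to $L(\phi_n(m))$, provided that
\begin{equation}\label{H}
\eta/\zeta\notin q^{|b-a+rN|+2+2\NN}
\end{equation}
for all variables $Y_{a,\zeta}$, $Y_{b,\eta}$ occurring in $m$ and all $r\in\ZZ\setminus\{0\}$.
\end{thm}

\begin{proof}
Order $\ZZ\times\CC^*$ by setting $(a,\zeta)\preceq(b,\eta)$ if
$\eta/\zeta\in q^{|b-a|+2\NN}$. Let $\mathcal C^+$ be the set of points
$\succeq(a,\zeta q)$ for some $Y_{a,\zeta}$ in $m$. Let $\mathcal C^-$ be the set of points
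$\preceq(a,\zeta q^{-1})$ for some $Y_{a,\zeta}$ in $m$.

On each finite interval of $X_\infty$, the module generated by the highest vector is a
subquotient of a tensor product of fundamental modules \cite{CP}. The case $k=1$ of
\cite[Theorem 3.14]{H1} reads
\begin{equation}\label{fock}
\chi_q(L(Y_{a,\zeta}))=Y_{a,\zeta}\sum_\lambda\prod_{(x,y)\in\lambda}A^{-1}_{a+x-y,\,\zeta q^{x+y+1}},
\end{equation}
where $\lambda\subset\NN^2$ runs over the Young diagrams. So every monomial of $L(m)$ is
of the form $mA_S^{-1}$, where $S$ is supported in $\mathcal C^+$ and has multiplicities
at most $\deg m$.

Suppose that $\phi_n(mA_S^{-1})$ is dominant. We claim that $S$ is supported in
$\mathcal C=\bigcup_r\tau^r\mathcal C^-$. If not, choose $p=(a,\zeta)$ in
$S\setminus\mathcal C$ such that no point of $S\setminus\mathcal C$ has second coordinate
$\zeta q$. The factor $Y^{-1}_{[a],\zeta q}$ of $\phi_n(A_p^{-1})$ must be cancelled. It is
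cancelled either by a variable of $\phi_n(m)$, or by a point $(b,\zeta q)\in S$ with
$b\equiv a\pm1$, and such a point lies in $\mathcal C$. In both cases $p\in\mathcal C$, a
contradiction.

The set $\mathcal C^+\cap\mathcal C$ is finite. So $\Phi_n(L(m))$ has finitely many
dominant monomials, counted with multiplicity. Every nonzero subquotient contains one,
so the length is finite.

Now assume \eqref{H}. It says that $\mathcal C^+\cap\tau^r\mathcal C^-=\emptyset$ for
$r\neq0$. So the multisets $S$ just considered are supported in
$\mathcal D=\mathcal C^+\cap\mathcal C^-$, and $\phi_n$ is injective on $\mathcal D$. Hence
the multiplicity of a dominant monomial $\phi_n(mA_S^{-1})$ in $\Phi_n(L(m))$ is that of
$mA_S^{-1}$ in $L(m)$. We show that its multiplicity in $L(\phi_n(m))$ is the same. Then
there is no room for another composition factor.

Compare the pairings \eqref{res} for $L(m)$ and $L(\phi_n(m))$. The orderings and
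permutations involved are the same. For $p=(a,\zeta)$ and $p'=(b,\eta)$ in $\mathcal D$,
the ratios of the factors of the two integrands are
$$\frac{\psi_{[a]}}{\psi_a}=\prod_{r\neq0}\psi_{a+rN},\qquad
c_{pp'}=\frac{\mathsf g_{[a][b]}}{\mathsf g_{ab}}=\prod_{r\neq0}\mathsf g_{a+rN,b}.$$
A zero or pole of the first at $\zeta$ would put some $\tau^rp$, $r\neq0$, in
$\mathcal C^+\cup\mathcal C^-$. A zero or pole of the second at $(\zeta,\eta)$ would make
$\tau^rp$ comparable with $p'$, with the same consequence. This is excluded by
\eqref{H}. So both ratios are invertible germs, and the first can be absorbed in $G$.

We have $c_{pp}=1$ and $c_{pp'}(z,w)\,c_{p'p}(w,z)=1$. Choose a total order $<$ on
$\mathcal D$, and put
$$\Theta_{\mathbf p}(w)=\prod_{t<s,\ p_t<p_s}c_{p_tp_s}(w_t,w_s).$$
Checking one pair of indices at a time, we find
$$\prod_{t<s,\ \sigma^{-1}(t)>\sigma^{-1}(s)}c_{p_sp_t}(w_s,w_t)^{-1}
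=\frac{\Theta_{\mathbf p}(w)}{\Theta_{\mathbf p'}(w_{\sigma(1)},\dots,w_{\sigma(k)})}.$$
The numerator is absorbed in $G$ and the denominator in $G'$. So the two pairings have
the same rank.
\end{proof}

\begin{cor}\label{range}
Suppose that $|a-b|+|s|\leq n+2$ whenever $Y_{a,\zeta}$ and $Y_{b,\zeta q^s}$ ($s\in\ZZ$)
both occur in $m$. Then $\chi_q(L(\phi_n(m)))=\phi_n(\chi_q(L(m)))$. In particular, for a
fixed $m$ this holds for all large $n$. For every $n$, the statement becomes false if
$n+2$ is replaced by $n+3$.
\end{cor}

\begin{proof}
A failure of \eqref{H} would give $s\geq N-|a-b|+2$, that is, $|a-b|+s\geq n+3$.

For the last assertion take $m=Y_{0,1}Y_{N,q^2}$. Then $mA_{0,q}^{-1}$ occurs in $L(m)$.
But for $\phi_n(m)=Y_{0,1}Y_{0,q^2}$ the function $\psi_0$ is regular at $q$. By
\eqref{res}, the monomial $\phi_n(m)A^{-1}_{0,q}$ does not occur in $L(\phi_n(m))$.
\end{proof}

\begin{rem}
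Condition \eqref{H} is not necessary. Long Kirillov--Reshetikhin modules violate it, and
yet they fold to simple modules by \cite[Theorem 4.2]{H1}.
\end{rem}

\subsection{Finite coverings}

The map $\phi_1$ factors as $\bar\phi\circ\phi_3$, where $\bar\phi$ is the folding along
the double covering $X_3^{(1)}\to X_1^{(1)}$. It is natural to ask whether $\bar\phi$ is
positive too. The module in the final example of \cite{H1} shows that it is not.

\begin{prop}\label{finite}
Let $L$ be the simple $\U_q(sl_4^{tor})$-module $L(Y_{0,1}Y_{2,q^4})$. Then
$\bar\phi(\chi_q(L))$ is not the $q$-character of a representation of $\U_q(sl_2^{tor})$.
\end{prop}

\begin{proof}
Such a representation would have $\bar L=L(Y_{0,1}Y_{0,q^4})$ as a subquotient. Put
$\bar S=\{(0,q),(1,q^2),(0,q^3)\}$ and $\bar m=Y_{0,1}Y_{0,q^4}A_{\bar S}^{-1}$. We show
that $\bar m$ occurs in $\bar L$ but not in $\bar\phi(\chi_q(L))$. We use coordinates
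$q^s(1+y_s)$ near the point with second coordinate $q^s$. In these coordinates, only the
part of an integrand that is homogeneous of degree $-3$ in $(y_1,y_2,y_3)$ contributes
to \eqref{res}.

For $\bar L$, let $\mathbf p$ be the order written above and $\mathbf p'$ its reverse, and
take $G=G'=1$. The integrand is an invertible germ times
$$\frac{y_3(y_3-y_1)}{y_1(y_2-y_1)^2(y_3-y_2)^2}.$$
Integrating successively in $y_3,y_2,y_1$ gives the iterated residue $2$. So $\bar m$
occurs in $\bar L$.

The module $L$ is a subquotient of $\Phi_3(L(Y_{0,1}Y_{2,q^4}))$. By \eqref{fock}, the only
lifts of $\bar S$ that can occur in it are $\{(0,q),(\pm1,q^2),(2,q^3)\}$. For these, the
product of the $\psi$'s is an invertible germ times $y_3/y_1$, and the $\mathsf g$'s
contribute at most two simple poles. So every integrand in \eqref{res} has degree at
least $-2$, and the pairing vanishes.
\end{proof}

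\end{document}
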